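\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\db}[1]{[\![#1]\!]}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pr}{pr}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Profinite blocks and Donovan's problem]{The structure of profinite blocks and Donovan's problem for $p$-adic analytic defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

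\begin{document}

\begin{abstract}
Eisele and MacQuarrie proved that blocks of profinite groups with defect group $\Z_p^n$ are Morita equivalent to twisted completed group algebras, and that they form finitely many Morita classes. We extend the first statement to every pro-$p$ defect group without nontrivial finite normal subgroups, finitely generated or not. We prove that Donovan's conjecture for finite groups, of which a proof has recently been announced, implies the second statement for every $p$-adic analytic pro-$p$ group. If the fusion system is fixed, it implies the same for every finitely generated virtually torsion-free pro-$p$ group. For torsion-free groups both results are unconditional. Finiteness fails for free pro-$p$ groups, and it fails for a fixed fusion system on $\prod_{\mathbb N}\Z_p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$, and let $\OO$ be the unramified complete discrete valuation ring of characteristic $0$ with residue field $k$. All blocks are over $\OO$ unless stated otherwise. Donovan's conjecture says that the blocks of finite groups with a given defect group form finitely many Morita classes. Eisele and MacQuarrie \cite[Question 1.3]{EM} ask for which pro-$p$ groups $D$ this holds for blocks of profinite groups. They also ask whether it always holds when the block pro-fusion system is fixed as well.

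\subsection*{Previous results}
Over $k$, blocks with defect group $\Z_p$ were classified in \cite{FM2}. Nilpotent blocks with finitely generated defect group, and blocks with infinite dihedral defect group, were classified in \cite{EFM}. The main theorem of \cite{EM} states that a block with defect group $\Z_p^n$ is Morita equivalent to $\OO_\alpha\db{\Z_p^n\rtimes E}$, with $E$ a finite $p'$-group acting faithfully. So there are finitely many such Morita classes. As far as we know, $\Z_p^n$ and the infinite dihedral pro-$2$ group were the only infinite groups for which finiteness had been proved.

Over $k$, a block with finite defect group is a block of a finite quotient \cite{MS}. For finite groups, Donovan's conjecture over $\OO$ was proved for abelian $2$-groups in \cite{EEL}. A proof for all finite $p$-groups is given in the recent preprint \cite{OAI}.

\subsection*{New results}
Let $W(D)$ be the product of all finite normal subgroups of $D$. It is trivial if $D$ is torsion-free. It is finite if $D$ is virtually torsion-free, in particular if $D$ is $p$-adic analytic.

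\begin{main}\label{A}
Let $D$ be any pro-$p$ group with $W(D)=1$. Up to Morita equivalence, the blocks of profinite groups with defect group $D$ are exactly the algebras $\OO_\alpha\db X$, where $X$ is a profinite group with Sylow pro-$p$ subgroup $D$ and $O_{p'}(X)=1$, and $\alpha\in H^2(X,k^\times)$. For every such $X$:
\begin{enumerate}
\item if $D$ is finitely generated, then $O_p(X)$ is open and contains its centraliser;
\item if $D$ is abelian, or finitely generated and nilpotent, then $X=D\rtimes E$ for a pro-$p'$ group $E$ acting faithfully.
\end{enumerate}
\end{main}

The main theorem of \cite{EM} is the case where $D$ is both abelian and finitely generated.

A finiteness theorem that allows $W(D)\neq1$ must take the finite conjecture as input. We use the following hypothesis on $D$.
\begin{itemize}
\item[(H)] Either $W(D)=1$, or Donovan's conjecture over $\OO$ for blocks of finite groups holds for every finite section of $D$.
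\end{itemize}

\begin{main}\label{B}
Let $D$ be a $p$-adic analytic pro-$p$ group satisfying \textup{(H)}. Then the blocks of profinite groups with defect group $D$ form finitely many Morita classes.
\end{main}

\begin{main}\label{C}
Let $D$ be a finitely generated pro-$p$ group with $W(D)$ finite, satisfying \textup{(H)}. Then the blocks of profinite groups with defect group $D$ and a given block pro-fusion system form finitely many Morita classes.
\end{main}

Thus Donovan's conjecture for all finite $p$-groups is equivalent to its profinite version for all $p$-adic analytic pro-$p$ groups. The preprint \cite{OAI} asserts that, over any fixed complete discrete valuation ring of characteristic $0$ with algebraically closed residue field of characteristic $p$, blocks of finite groups of bounded defect form finitely many Morita classes. \emph{Given that result, \textup{(H)} always holds and can be deleted from Theorems \ref{B} and \ref{C}.} We keep (H) visible because we have not verified \cite{OAI}. Independently of that preprint, (H) holds for all torsion-free groups and, by \cite{EEL}, for all abelian pro-$2$ groups.

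The last theorem shows that the fusion system and finite generation are both needed in Theorem \ref{C}. Its second part answers the second question of \cite{EM} negatively in general.

\begin{main}\label{D}
\begin{enumerate}
\item Let $D$ be a free pro-$p$ group of finite rank at least $2$ (at least $3$ if $p=2$). There are infinitely many Morita classes of blocks with defect group $D$.
\item There are infinitely many Morita classes of blocks with defect group $\prod_{\mathbb N}\Z_p$ that all have the same block pro-fusion system.
\end{enumerate}
\end{main}

We do not know whether Theorem \ref{C} holds when $W(D)$ is infinite. The classification of finite simple groups is used in Theorem \ref{A} only when $D$ is not finitely generated, and in Theorems \ref{B} and \ref{C} only when $W(D)\ne1$.

In outline, Section \ref{s:lean} reduces to blocks whose idempotent lies in the group algebra of a finite normal subgroup $N$. The defect group may act on $N$ through an arbitrarily large finite quotient. Sections \ref{s:qs} and \ref{s:graded} show that this action can be bounded after a graded Morita equivalence. The block can then be recovered from a graded order of bounded rank.

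\section{Preliminaries}

Subgroups of profinite groups are closed, and ``Sylow'' means Sylow pro-$p$. We identify blocks with their idempotents. An idempotent $e$ of an algebra $A$ is \emph{full} if $AeA=A$. All Morita equivalences we construct are composed of topological isomorphisms and equivalences between $A$ and $eAe$ with $e$ full. They hold for both abstract and pseudocompact modules \cite[\S4]{EM}.

In $H^2(X,k^\times)$ the coefficients are discrete. Each class is inflated from a finite quotient of $X$ and has a cocycle with values in the $p'$-roots of unity, which we lift to $\OO$. Then $\OO_\alpha\db X=\OO\db Ge$, where $G$ is a central extension of $X$ by a finite $p'$-group $Z$ and $e$ is a block of $Z$ \cite[Proposition 4.6]{EM}.

Let $b$ be a block of a profinite group $G$ with defect group $D$. We use the following facts.
\begin{itemize}
\item[(B1)] $D$ is open in a Sylow subgroup of $G$, and $b\in\Tr_{DM}^G(\OO\db G^{DM})$ for every open $M\unlhd G$ \cite[\S5]{FM1}, \cite[\S2]{EM}.
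\item[(B2)] If $K\unlhd G$ is pro-$p'$ and $b$ has nonzero image in $\OO\db{G/K}$, then $\OO\db Gb$ maps isomorphically onto a block of $G/K$ with defect group $DK/K$ \cite[proof of Theorem 3.2]{EM}.
\item[(B3)] Let $c$ be a block of $N\unlhd G$ with $bc\neq0$, and let $H$ be its stabiliser. Then $bc$ is a block of $H$ Morita equivalent to $b$, and its defect groups are defect groups of $b$. If $H=G$, then $D\cap N$ is a defect group of $c$ \cite[Propositions 4.3, 4.4]{EM}.
\item[(B4)] If $c$ is a $G$-stable block of $N\unlhd G$ with trivial defect group, then $\OO\db Gc$ is a matrix algebra over some $\OO_\alpha\db{G/N}$ \cite[Theorem 4.8]{EM}.
\end{itemize}

If a $p$-group $R$ acts on a finite group $N$, then $\Br_R\colon(\OO N)^R\to kC_N(R)$ denotes the Brauer homomorphism. It kills sums over nontrivial $R$-orbits. We have $\Br_R(a)\ne0$ if and only if $R$ centralises an element in the support of $a$ modulo $p$. Block idempotents of finite groups are supported on $p$-regular elements (Osima).

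A \emph{triple} $(G,N,c)$ consists of a profinite group $G$, a finite normal subgroup $N$ and a $G$-stable block $c$ of $N$. Suppose that $G$ is finite. The \emph{defect groups} of the triple are then the minimal subgroups $D$ with $c\in\Tr_D^G((\OO N)^D)$, equivalently the maximal $p$-subgroups with $\Br_D(c)\ne0$. They are conjugate, and every block of $\OO Gc$ has a defect group inside $D$. By \cite[Proposition 5.3]{KP},
\begin{equation}\label{e:order}
D\cap N\text{ is a defect group of }c,\qquad DN/N\text{ is Sylow in }G/N.
\end{equation}

\section{Lean groups and the proof of Theorem \ref{A}}\label{s:lean}

Call a profinite group \emph{lean} if it has no nontrivial normal subgroup with finite Sylow subgroups.

\begin{lemma}\label{l:lean}
\begin{enumerate}
\item Open subgroups of lean groups are lean.
\item A lean group with finitely generated Sylow subgroups is virtually pro-$p$.
\item If $X$ has Sylow subgroup $D$ and $W(D)=1$, then $X$ is lean if and only if $O_{p'}(X)=1$.
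\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H$ be open in a lean group $X$, with core $H_0$, and let $F\unlhd H$ have finite Sylow subgroups. The subgroup $F\cap H_0$ has finitely many $X$-conjugates, all normal in $H_0$. Their product has finite Sylow subgroups, so $F\cap H_0=1$. Thus $F$ is finite and centralises $H_0$. By Dietzmann's lemma its normal closure in $X$ is finite, so $F=1$.

(2) Since $O_{p'}=1$, this is a known consequence of Tate's theorem \cite[Lemma 1.1]{Re}.

(3) A normal subgroup $F$ has Sylow subgroup $F\cap D\unlhd D$.
\end{proof}

\begin{lemma}\label{l:cent}
Let $X$ be lean and let $T$ be open in a Sylow subgroup of $X$. Then $C_X(T)$ lies in an abelian normal pro-$p$ subgroup of $X$. If $T$ is open in $X$, then $C_X(T)$ is torsion-free.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma \ref{l:lean}(1), applied to $T\langle x\rangle$ for a torsion element $x\in C_X(T)$.

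For the first, shrink $T$ so that it is Sylow in an open subgroup $M\unlhd X$. Let $Y$ be the normal closure of $C_X(T)$ and put $R=Y\cap M$. It suffices to show that $R$ is pro-$p$. Indeed, then $R\le T$, so the normal subgroup $C_X(R)$ contains $C_X(T)$ and hence $Y$. Thus $Z(Y)$ has finite index in $Y$. By Schur's theorem $[Y,Y]$ is finite, hence trivial. The $p'$-part of the abelian group $Y$ is normal in $X$, so it is trivial too.

If $X$ is virtually pro-$p$, we may take $M=T$ and are done. In general, consider the preimages $K$ of the groups $O_{p'}(M/M_1)$, where $M_1\le M$ is open and normal in $X$. They form a directed family with intersection $O_{p'}(M)=1$, hence a base of neighbourhoods of $1$. Fix such a $K$ and use bars for images in $X/K$. Then $O_{p'}(\bar M)=1$, so $F^*(\bar M)=O_p(\bar M)E(\bar M)$, and its centraliser in $\bar M$ is $Z(O_p(\bar M))$.

The group $\bar T$ contains $O_p(\bar M)$ and a noncentral element of each component of $\bar M$. So $C_X(T)$, and therefore $Y$, centralises $O_p(\bar M)$ and normalises each component. By the classification, the outer automorphism group of a finite simple group has derived length at most $3$. Hence $\bar R^{(3)}\le E(\bar M)Z(O_p(\bar M))$. It follows that $\bar R^{(4)}\unlhd E(\bar M)$, and that $\bar R^{(5)}$ is a product of components.

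Suppose that the closed subgroup $J=R^{(5)}$ is nontrivial. Choose $K$ such that $JK/K$ has a component $L$. For each $K_1\le K$ in our family, exactly one component of $JK_1/K_1$ maps onto $L$. These components are perfect central extensions of $L/Z(L)$, so they have bounded order. Their inverse limit is a finite subgroup $\hat L\ne1$ of $X$, and by uniqueness $K$ normalises it. This contradicts Lemma \ref{l:lean}(1) for $\hat LK$.

So $R$ is soluble. For every $K$, the soluble normal subgroup $\bar R$ of $\bar M$ centralises $E(\bar M)$ as well as $O_p(\bar M)$. Hence $\bar R$ is a $p$-group.
\end{proof}

\begin{lemma}\label{l:idem}
Let $N\unlhd G$ be finite with $G/N$ lean.
\begin{enumerate}
\item The blocks of $G$ are the sums over the $G$-orbits of blocks of $N$.
\item Let $c$ be a $G$-stable block of $N$, with defect group $D$ as a block of $G$. Then $DN/N$ is Sylow in $G/N$. If $M\unlhd G$ is open, $M\le D$ and $M\cap N=1$, then $D/M$ is a defect group of the triple $(G/M,N,c)$.
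\end{enumerate}
\end{lemma}

\begin{proof}
(1) Central idempotents are determined by their reductions modulo $p$. So it suffices to show that every central idempotent $e$ of $k\db G$ lies in $kN$. For open $M\unlhd G$ write $e_M$ for its image in $k[G/M]$. We show that $e_M\in k[NM/M]$.

Let $T$ be Sylow in $M$. By compactness there is an open $K\unlhd G$ inside $M$ such that $C_{G/K}(T)\le C_G(T)M/K$. By Lemma \ref{l:cent}, the image of $C_G(T)$ in $G/N$ is pro-$p$. So the $p$-regular elements of $C_{G/K}(T)$ lie in $NM/K$. Now $e_K$ is $T$-invariant and supported on $p$-regular elements. Each $T$-orbit on $G/K$ lies in a single coset of $M/K$, so nontrivial orbits contribute zero to $e_M$. Thus $e_M\in k[NM/M]$.

(2) Let $M\unlhd G$ be open with $M\cap N=1$. Map the trace in (B1) to $\OO[G/M]$ and project onto $\OO N$. This shows that $DM/M$ contains a defect group of $(G/M,N,c)$. By \eqref{e:order}, $DNM/NM$ is Sylow in $G/NM$ for all such $M$, so $DN/N$ is Sylow. The last assertion follows by comparing orders, using (B3) and \eqref{e:order}.
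\end{proof}

Call a triple \emph{lean} if $G/N$ is lean. Its \emph{defect groups} are those of the block $c$ of $G$.

\begin{prop}\label{p:normal}
A block with defect group $D$, where $W(D)$ is finite, is Morita equivalent to $\OO\db Gc$ for a lean triple $(G,N,c)$ with defect group isomorphic to $D$.
\end{prop}

\begin{proof}
Let $b$ be the block, $G_0$ its group and $S\ge D$ a Sylow subgroup. Choose an open $M\unlhd G_0$ such that $b$ has nonzero image in $\OO[G_0/M]$, $M\cap S\le D$ and $M\cap W(D)=1$. Put $G_1=G_0/O_{p'}(M)$. By (B2) we may regard $b$ as a block of $G_1$.

If $F\unlhd G_0$ has finite Sylow subgroups, then $F\cap M\cap S\le M\cap W(D)=1$, so $F\cap M\le O_{p'}(M)$. Hence the normal subgroups of $G_1$ with finite Sylow subgroups have order at most $|G_0:M|$. Let $N$ be the largest one. Then $G_1/N$ is lean.

Let $c$ be a block of $N$ with $bc\ne0$, and let $G$ be its stabiliser in $G_1$. Then $G/N$ is lean by Lemma \ref{l:lean}, and $bc=c$ by Lemma \ref{l:idem}. Now apply (B3).
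\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take a lean triple as in Proposition \ref{p:normal} and put $X=G/N$. Since $D\cap N\le W(D)=1$, the block $c$ of $N$ has trivial defect group by (B3). By (B4), the given block is Morita equivalent to some $\OO_\alpha\db X$. By Lemma \ref{l:idem}(2), $X$ has Sylow subgroup $D$.

Conversely, let $X$ and $\alpha$ be as in the theorem, and write $\OO_\alpha\db X=\OO\db Ge$ with $G/Z=X$ as in Section 2. The triple $(G,Z,e)$ is lean by Lemma \ref{l:lean}(3). By Lemma \ref{l:idem}, the algebra is a block with defect group isomorphic to $D$.

Statement (1) follows from Lemmas \ref{l:lean} and \ref{l:cent}. For (2) it suffices, by Schur--Zassenhaus and $O_{p'}(X)=1$, to show that $D\unlhd X$. If $D$ is abelian, then $D\le C_X(D)\le O_p(X)$ by Lemma \ref{l:cent}.

Let $D$ be finitely generated and nilpotent. It is torsion-free, because $W(D)=1$. So the upper central factors of $P=O_p(X)$ are torsion-free. The group $D$ acts on each of them unipotently and through the finite group $D/P$, hence trivially. The kernel of the action of $X$ on all these factors is pro-$p$, by coprime action and $C_X(P)\le P$. It contains $D$, so it equals $D$.
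\end{proof}

\section{Automorphisms of quasisimple groups}\label{s:qs}

In this section and in Proposition \ref{p:reduce}, ``bounded'' means bounded in terms of $p$ and $m$.

\begin{lemma}\label{l:field}
Let $\mathbf C$ be a connected reductive group over $\overline{\mathbb F}_r$, $r\ne p$, with a Steinberg endomorphism $F_0$. Put $F=F_0^{p^s}$, and let $v$ be the restriction of $F_0$ to $\mathbf C^F$. Let $c$ be a $v$-stable block of $\mathbf C^F$ with a defect group $Q\neq1$ centralised by $v$, such that $\Br_{Q\langle v\rangle}(c)\ne0$. Then $p^s<|Q|$.
\end{lemma}

\begin{proof}
Suppose that $p^s\ge|Q|$. Let $A$ have maximal order among the subgroups of $Q$ that lie in a torus of $\mathbf C$. Since $p$-elements are semisimple, $A\ne1$. The group $\mathbf M=C^\circ_{\mathbf C}(A)$ is reductive and $F_0$-stable, and $A\le Z(\mathbf M)$. Put $M=\mathbf M^F\unlhd C_{\mathbf C^F}(A)$.

Let $e_0$ be the sum of the blocks of $kM$ covered by the blocks occurring in $\Br_A(c)$. Then $\Br_A(c)=\Br_A(c)e_0$, so $\Br_{\langle v\rangle}(e_0)\ne0$. Hence some $v$-stable block $e$ occurring in $e_0$ has $\Br_{\langle v\rangle}(e)\ne0$.

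Let $R\ge A$ be a defect group of $e$. It lies in a defect group of a block occurring in $\Br_A(c)$. So $\Br_R(c)\ne0$, and $R$ is conjugate to a subgroup of $Q$. For $y\in R$, the group $\langle A,y\rangle$ lies in a maximal torus of $\mathbf M$. By maximality, $R=A$.

Thus the image $\bar e$ of $e$ in $k[M/A]$ is a block of defect zero. The $p$-regular elements of $M$ map injectively to $M/A$, so $\Br_{\langle v\rangle}(\bar e)\ne0$. The matrix algebra $k[M/A]\bar e$ has a $v$-stable basis, and a nonzero Brauer quotient of such an algebra is again a matrix algebra \cite[\S28]{Th}. So $C_{M/A}(v)$ has an irreducible character $\chi$ of defect zero.

If $g\in\mathbf M$ and $F_0(g)=ga$ with $a\in A$, then $F(g)=ga^{p^s}=g$. Therefore
\[
C_{M/A}(v)=(\mathbf M/A)^{F_0}.
\]
Choose an $F_0$-stable maximal torus $\mathbf S$ of $\mathbf M/A$ and a character $\theta$ of $\mathbf S^{F_0}$ such that $\chi$ occurs in the Deligne--Lusztig character $R_{\mathbf S}(\theta)$ \cite[7.7]{DL}. By Lang's theorem, $gA\mapsto g^{-1}F_0(g)$ maps $\mathbf S^{F_0}$ onto $A$. So $\mathbf S^{F_0}$ has a character $\eta$ of order $p$.

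By the character formula \cite[4.2]{DL}, the values of $R_{\mathbf S}(\theta)$ on $p$-regular elements depend only on the $p'$-part $\theta_0$ of $\theta$. Since $\chi$ vanishes on all other elements, it occurs in both $R_{\mathbf S}(\theta_0)$ and $R_{\mathbf S}(\theta_0\eta)$. But $\theta_0$ and $\theta_0\eta$ have different orders, so they are not geometrically conjugate. This contradicts \cite[6.3]{DL}. (For Suzuki and Ree endomorphisms see \cite[\S11]{DL}.)
\end{proof}

\begin{prop}\label{p:qs}
Let $c$ be a non-nilpotent block of a finite quasisimple group $L$, with defect group $Q$ of order at most $m$. Let $V\le\Aut(L)$ be a $p$-group that fixes $c$, centralises $Q$ and satisfies $\Br_{QV}(c)\ne0$. Then $|V|$ is bounded.
\end{prop}

\begin{proof}
\emph{Step 1: inner automorphisms.} Let $V_0\le L$ be a $p$-group mapping onto $V\cap\Inn(L)$. Then $QV_0$ is a $p$-subgroup of $L$ with $\Br_{QV_0}(c)\ne0$, so $V_0\le Q$. Hence $|V\cap\Inn(L)|\le|Q|$.

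This settles alternating groups and their covers, and we may ignore finitely many further groups. By the classification, we may assume that the universal cover of $L$ is $\tilde L=\mathbf G^F$, with $\mathbf G$ simple and simply connected over $\overline{\mathbb F}_r$. If $r=p$, then $Q$ is Sylow in $L$ by \cite{Hu}, so $|L|$ is bounded. Assume $r\ne p$.

Let $\tilde c$ be the block of $\tilde L$ mapping onto $c$. It is not nilpotent. The Sylow subgroup $\tilde Q$ of the preimage of $Q$ is a defect group of $\tilde c$. The group $V$ lifts to $\Aut(\tilde L)$, fixes $\tilde c$ and normalises $\tilde Q$. Each coefficient of $c$ is the sum of the coefficients of $\tilde c$ over a fibre of $\tilde L\to L$. Counting orbits in a $\tilde QV$-stable fibre gives $\Br_{\tilde QV}(\tilde c)\ne0$.

\emph{Step 2: $z=|Z(\tilde L)|_p$ is bounded.} We have $z\le4$ unless $\tilde L=\SL_n(\epsilon q)$, where $\epsilon=\pm1$ and negative parameters denote unitary groups. In that case $z=\gcd(n,q-\epsilon)_p$. Put $w=(q-\epsilon)_p\ge z$, and suppose that $z>2m$.

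Take a block of $\GL_n(\epsilon q)$ covering $\tilde c$, and a defect group $R$ of it with $R\cap\tilde L=\tilde Q$. Since $w>2$, by \cite{FS,Br} the group $R$ is Sylow in the centraliser
\[
\prod_i\GL_{n_i}((\epsilon q)^{d_i}),\qquad n=\sum_in_id_i,
\]
of a semisimple $p'$-element. The $p$-part of $(\epsilon q)^d-1$ is $wd_p$. Hence
\[
\prod_i\big(w\,(d_i)_p\big)^{n_i}\le|R|\le w|\tilde Q|\le wzm .
\]
If $\sum n_i\ge3$, this gives $z\le m$, which is excluded. If $\sum n_i=2$, write $n=d+d'$, listing the $d_i$ with multiplicity. The inequality gives $d_p\le m$. So $d\ne d'$, as otherwise $z\le n_p\le2m$.

Thus either $R$ is cyclic, or $R$ is a product of two cyclic groups and, in a suitable basis,
\[
\Omega_1(R)=\{\operatorname{diag}(\lambda I_d,\mu I_{d'}):\lambda^p=\mu^p=1\},\qquad d\ne d'.
\]
If $\tilde Q$ is cyclic, then $\Omega_1(\tilde Q)\le Z(\tilde L)$. Otherwise $\Omega_1(\tilde Q)=\Omega_1(R)$, and its normaliser preserves each of the two eigenspaces. In both cases $N_{\tilde L}(\tilde Q)$ centralises $\Omega_1(\tilde Q)$. So $\tilde c$ has abelian defect groups and trivial inertial quotient, and is nilpotent. This contradiction shows that $z\le2m$.

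Consequently $|\tilde Q|$ and $|V:C_V(\tilde Q)|$ are bounded. Replacing $V$ by $C_V(\tilde Q)$ and enlarging $m$, we may assume that $L=\mathbf G^F$.

\emph{Step 3: field automorphisms.} We recall the description of $\Aut(L)$ from \cite[\S2.5]{GLS}. Write $F=\gamma\psi^f$. Here $\psi$ is the standard Frobenius over $\mathbb F_r$, or its square root if $\mathbf G$ has an exceptional self-isogeny, and $\gamma$ is a graph automorphism commuting with $\psi$. The group $\mathcal A$ of algebraic automorphisms of $\mathbf G$ commuting with $F$ acts faithfully on $L$ and is normalised by $\psi$. The index $|\mathcal A:\Inn(L)|$ divides $6|Z(L)|$. The quotient $\Aut(L)/\mathcal A$ is cyclic of order $f$, generated by $\psi$.

By Steps 1 and 2, $|V\cap\mathcal A|$ is bounded. Put $p^s=|V:V\cap\mathcal A|$. Some $v\in V$ is the restriction of an endomorphism $F_0=\beta\psi^{f/p^s}$ with $\beta\in\mathcal A$. Then $F_0^{p^s}=\tau F$, where $\tau\in\mathcal A$ restricts to $v^{p^s}$. So $\tau$ has $p$-power order and commutes with $F$ and $F_0$. Since $\mathbf G$ is simply connected, $\mathbf C=C_{\mathbf G}(\tau)$ is connected and reductive \cite[Theorem 8.1]{St}. On $\mathbf C$ we have $F=F_0^{p^s}$, and $Q\le\mathbf C^F$.

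Some $v$-stable block $c_1$ of $\mathbf C^F$ occurring in $\Br_{\langle\tau\rangle}(c)$ has $\Br_{Q\langle v\rangle}(c_1)\ne0$. For a $p$-subgroup $R$ of $\mathbf C^F$, the condition $\Br_R(c_1)\ne0$ implies $\Br_R(c)\ne0$. So $Q$ is a defect group of $c_1$. As $Q\ne1$, Lemma \ref{l:field} gives $p^s<|Q|$.
\end{proof}

\section{Graded orders and finiteness}\label{s:graded}

An \emph{order} is an $\OO$-algebra that is free of finite rank. Let $Y$ be a finite group. \emph{Graded equivalence} of $Y$-graded orders is the equivalence relation generated by graded isomorphism and by passing from $A$ to $eAe$, where $e$ is a full idempotent of the identity component $A_1$.

For a continuous surjection $\pi\colon X\to Y$ from a profinite group, define
\[
\pi^*A=\bigoplus_{y\in Y}A_y\otimes\OO\db{\pi^{-1}(y)}\ \subseteq\ A\otimes\OO\db X .
\]
This is a pseudocompact algebra. It is $X$-graded if $X$ is finite, and the construction is compatible with composition of surjections. If $e$ is full in $A_1$, then $e\otimes1$ is full in $\pi^*A$, with corner $\pi^*(eAe)$. So graded equivalent orders have Morita equivalent pullbacks.

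Let $(G,N,c)$ be a triple and let $U\unlhd G$ be open with $U\cap N=1$. Then $G$ is the fibre product of $G/U$ and $G/N$ over $G/UN$. Hence
\begin{equation}\label{e:pull}
\OO\db Gc\cong\pi^*(\OO[G/U]c),\qquad\pi\colon G/N\to G/UN .
\end{equation}
For finite $G$ this isomorphism is $G/N$-graded.

\begin{prop}\label{p:reduce}
Let $(G,N,c)$ be a finite triple with defect group $D$. Suppose that $G/N$ is generated by $m$ elements, that $|G:DN|\le m$, and that there is $V\unlhd D$ with $V\cap N=1$ and $|D:V|\le m$. Then there is a finite triple $(\tilde G,\tilde N,\tilde c)$ with $\tilde G/\tilde N=G/N$ and defect group isomorphic to $D$, such that:
\begin{enumerate}
\item $\OO\tilde G\tilde c$ and $\OO Gc$ are $G/N$-graded equivalent;
\item there is $U\unlhd\tilde G$ with $U\cap\tilde N=1$ and $|\tilde G:U\tilde N|$ bounded.
\end{enumerate}
\end{prop}

\begin{proof}
Consider all finite triples satisfying (1) for which the pair $(\tilde D,\tilde D\cap\tilde N)$, with $\tilde D$ a defect group, is isomorphic to $(D,D\cap N)$. They all satisfy the hypotheses. We may assume that $(G,N,c)$ minimises $|N:N_0|$ among them, where
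\[
N_0=O_p(N)\,(Z(G)\cap N).
\]
Let $K\unlhd G$ with $K\le N$, and let $d$ be a block of $K$ with $cd\ne0$. The first two steps are graded forms of the usual Fong and K\"ulshammer--Puig reductions; compare \cite{EEL}.

\emph{Step 1: $d$ is $G$-stable.} Let $H$ be its stabiliser. By the Frattini argument, $G=HN$. The idempotent $cd$ is the Fong correspondent of $c$ in $H\cap N$. It is full in $\OO Nc$, and $cd\,\OO G\,cd=\OO Hcd$. A defect group $\tilde D$ of $(H,H\cap N,cd)$ has $\Br_{\tilde D}(c)\ne0$, and $|\tilde D|=|D|$ by \eqref{e:order}. So $\tilde D$ is conjugate to $D$. In particular $H\ge O_p(N)$, and so $H\ge N_0$. Minimality gives $H=G$.

\emph{Step 2: if $N_0\le K$ and $d$ is nilpotent, then $K=N_0$.} Let $P$ be a defect group of $(G,K,d)$ and put $R=P\cap K$. We use \cite[Theorems 1.8, 1.12]{KP}; for the grading see \cite[Theorem 1.1(b) and \S7.1]{CMT}. There is a finite group $\Gamma$ with Sylow subgroup $P$, with $R\unlhd\Gamma$ and $\Gamma/R=G/K$ compatibly with the maps from $P$. There are also an idempotent $i\in(\OO Kd)^P$ and an isomorphism of $G/K$-graded $P$-algebras
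\[
i\,\OO G\,i\cong S\otimes\OO_\alpha\Gamma .
\]
Here $\alpha\in H^2(\Gamma,k^\times)$, and $S$ is a Dade $P$-algebra placed in the identity component. That is, $S$ is a matrix algebra with a $P$-stable basis and nonzero Brauer quotient at $P$.

Write $\OO_\alpha\Gamma=\OO\tilde Ge$, with $\tilde G$ a central extension of $\Gamma$ by a $p'$-group $Z$. Lift $P$ to $\tilde G$, and let $\tilde N$ be the preimage of $N/K$. A nilpotent block has only one simple module, so $i$ is full in $\OO Kd$. Hence $ic$ is full in $\OO Nc$. Its image is $1\otimes\tilde c$ for a $\tilde G$-stable block $\tilde c$ of $\tilde N$, and (1) holds.

Let $\tilde D\le P$ be a defect group of $(\tilde G,\tilde N,\tilde c)$. Then $\Br_{\tilde D}(1\otimes\tilde c)\ne0$, so $\Br_{\tilde D}(c)\ne0$. The blocks $c$ and $\tilde c$ are Morita equivalent and so have the same defect. Thus $|\tilde D|=|D|$ by \eqref{e:order}, and $\tilde D$ is a defect group of $(G,N,c)$, with $\tilde D\cap N=\tilde D\cap\tilde N$. Finally $RZ\le\tilde N_0$, so $|\tilde N:\tilde N_0|\le|N:K|$. Minimality gives $K=N_0$.

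\emph{Step 3: $V_1=C_V(F^*(N))$ has bounded index in $V$.} Let $L_1,\dots,L_t$ be the components of $N$. By Step 1, $c$ covers a unique block of $E(N)$. This is a product of blocks $c_j$ of the $L_j$, and $c=cc_j$. Let $K$ be the product of $F(N)$ and those $L_j$ for which $c_j$ is nilpotent. It is normal in $G$ and is a central product of these groups, so the block of $K$ covered by $c$ is nilpotent. By Step 2, $F(N)=N_0$ and no $c_j$ is nilpotent.

Put $Q=D\cap N$. Then $|Q|\le m$ and $[V,Q]\le V\cap N=1$. In particular $V$ centralises $F(N)$. The group $Q_j=Q\cap L_j$ is a defect group of $c_j$, by (B3) applied to $L_j\unlhd E(N)\unlhd N$. It is not central in $L_j$, so $p^t\le m$.

Let $V_0\le V$ be the subgroup normalising every $L_j$. It has index at most $t!$ and fixes each $c_j$. From $c=cc_j$ and $\Br_D(c)\ne0$ we get $\Br_{Q_jV_0}(c_j)\ne0$. By Proposition \ref{p:qs}, the image of $V_0$ in each $\Aut(L_j)$ has bounded order. This proves the claim.

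\emph{Step 4: construction of $U$.} Put $C=C_G(F^*(N))$. Then $C\cap N=Z(F(N))=Z(O_p(N))\times Z$, where $Z$ is a central $p'$-subgroup of $G$. Since $|G:V_1N|$ and $|O_p(N)|$ are bounded, $V_1\times Z$ has bounded index in $C$. Its core in $C$ also has bounded index, and has the form $V_2\times Z$ with $V_2\le V_1$.

So $V_2$ has bounded index in both $V_1$ and $T=O_p(C)$. The group $T\cap N$ has bounded order, and $TN/N$ has bounded index in the $m$-generator group $G/N$. Hence $T$ has a bounded number of generators. Let $U$ be the intersection of all subgroups of $T$ of index $|T:V_2|$. It is characteristic in $T$, has bounded index in $T$, and lies in $V$. So it satisfies (2).
\end{proof}

The next lemma is from \cite[\S3]{OAI}, and the rigidity method goes back to Eisele \cite{Ei}. We include a proof, so that nothing but (H) depends on \cite{OAI}.

\begin{lemma}\label{l:grad}
Let $A$ be an order with $HH^1(A)=0$ and let $Y$ be a finite group. Then $A$ has finitely many $Y$-gradings up to conjugation by $A^\times$.
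\end{lemma}

\begin{proof}
A grading is given by its projections $(\pi_y)\in\End_\OO(A)^Y=\OO^n$. These are orthogonal idempotents with sum $1$ such that $\pi_{yz}(\pi_y(a)\pi_z(b))=\pi_y(a)\pi_z(b)$. These equations have degree at most $3$ and define a subscheme $\mathcal X\subseteq\mathbb A^n_\OO$. For $x\in\mathcal X(\OO)$, let $T_x\subseteq\OO^n$ be the kernel of the Jacobian matrix at $x$. It is a direct summand.

We claim that the differential $A\to T_x$ of the orbit map is onto. An element of $T_x$ is a grading of $A[\varepsilon]$, $\varepsilon^2=0$, lifting $x$. Its components are $(1+\varepsilon\delta)A_y[\varepsilon]$ for some $\delta\in\End_\OO(A)$ with $\pi_y\delta\pi_y=0$ for all $y$. For $a\in A_y$ and $b\in A_z$, multiplicativity gives
\[
\delta(a)b+a\delta(b)-\delta(ab)\in A_{yz}.
\]
Each of the three terms has zero component in degree $yz$. So $\delta$ is a derivation. It is therefore inner, which proves the claim.

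For each $x$ there is a set $I$ of coordinates such that $\pr_I\colon T_x\to\OO^I$ is an isomorphism. Let $x_1,\dots,x_h$ be non-conjugate gradings with the same $I$. It suffices to bound $h$. The maps $\phi_j(u)=\pr_I(u\cdot x_j)$ are defined on the unit group of $A$, an open subscheme of an affine space. Modulo $p$ they are smooth at $1$. So modulo $p$ the smooth locus of each $\phi_j$ has nonempty open image in $k^I$.

Choose $\xi\in\OO^I$ whose reduction lies in all these images. By Hensel's lemma there are $u_j\in A^\times$ with $\phi_j(u_j)=\xi$ at which $d\phi_j$ is onto. Then $\pr_I\colon T_{u_jx_j}\to\OO^I$ is onto, and so is an isomorphism by comparing ranks. Thus the $u_jx_j$ are distinct isolated points of the generic fibre of $\mathcal X\cap\pr_I^{-1}(\xi)$. B\'ezout's inequality gives $h\le3^n$.
\end{proof}

For a finite group $G$ we have $HH^1(\OO G)=\bigoplus_g\Hom(C_G(g),\OO)=0$, summing over class representatives. So the lemma applies to every order Morita equivalent to a product of blocks of finite groups.

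\begin{theorem}\label{t:fin}
Let $D$ be finitely generated with $W(D)$ finite, satisfying \textup{(H)}, and let $X$ be a lean group. The algebras $\OO\db Gc$, for lean triples $(G,N,c)$ with defect group $D$ and $G/N\cong X$, form finitely many Morita classes.
\end{theorem}

\begin{proof}
By Lemmas \ref{l:idem} and \ref{l:lean}, we may assume that $X$ is finitely generated and virtually pro-$p$. Then $D$ is open in each $G$.

If $W(D)=1$, each algebra is Morita equivalent to some $\OO_\alpha\db X$ by (B3) and (B4). Since $k^\times$ is uniquely $p$-divisible, $H^2(X,k^\times)=H^2(X/O_p(X),k^\times)$, which is finite.

Now assume the second alternative in (H). Fix an open $V\unlhd D$ with $V\cap W(D)=1$. Given a triple, we have $V\cap N=1$. Choose an open $M\unlhd G$ inside $V$. By Lemma \ref{l:idem}, $(G/M,N,c)$ has defect group $D/M$. It satisfies the hypotheses of Proposition \ref{p:reduce} with $m$ depending only on $D$, $V$ and $X$. Take $(\tilde G,\tilde N,\tilde c)$ and $U$ from that proposition. Applying \eqref{e:pull} twice shows that $\OO\db Gc$ is Morita equivalent to $\pi^*A$, where
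\[
A=\OO[\tilde G/U]\tilde c,\qquad \pi\colon X\to Y=\tilde G/U\tilde N .
\]
The order of $Y$ is bounded and $X$ is finitely generated, so there are finitely many possibilities for $\pi$.

Let $e$ be a full idempotent of $A_1=\OO\tilde N\tilde c$ with $eA_1e$ basic. By (H), $eA_1e$ has bounded rank. Any two such idempotents are conjugate in $A_1$, and each $A_y$ contains a unit. So each $eA_ye$ has the same rank as $eA_1e$, and $eAe$ has bounded rank.

The defect groups of the blocks of $A$ are sections of $D$ of order at most $|W(D)||Y|$. By (H), their basic orders lie in a finite list. The order $eAe$ is the endomorphism ring of a progenerator over a product of these basic orders. Its rank bounds the number of indecomposable summands of the progenerator. So there are finitely many possibilities for $eAe$ as an algebra and, by Lemma \ref{l:grad}, as a $Y$-graded algebra. Since $\pi^*A$ is Morita equivalent to $\pi^*(eAe)$, the theorem follows.
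\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{C}}

By Proposition \ref{p:normal} and Theorem \ref{t:fin}, it suffices in each case to show that only finitely many groups $X=G/N$ occur. There are finitely many possibilities for $Q=D\cap N\le W(D)$, so we fix $Q$. Then $X$ is lean and virtually pro-$p$, with Sylow subgroup $S=D/Q$.

\begin{proof}[Proof of Theorem \ref{B}]
The required finiteness was noted by Reid \cite[\S1]{Re}; here is a direct argument. The group $S$ has finite rank $r$ \cite{DDMS}. Put $P=O_p(X)$. Since $C_X(P)\le P$, the kernel of the action of $X$ on $P/\Phi(P)$ is pro-$p$, and so equals $P$. Hence $|X:P|\le|\GL_r(p)|$. This leaves finitely many choices for $P\le S$ and for $K=X/P$.

The group $\Omega=\Out(P)$ is a compact $p$-adic Lie group \cite[Theorem 5.7]{DDMS}. Since $H^1(K,\operatorname{Lie}\Omega)=0$ for every action of $K$, Weil's rigidity argument shows that the $\Omega$-orbits on the compact space $\Hom(K,\Omega)$ are open. So there are finitely many outer actions up to conjugacy. For each one, the extensions, if any exist, are parametrised by the finite group $H^2(K,Z(P))$.
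\end{proof}

For Theorem \ref{C}, recall from \cite{EFM} that the pro-fusion system $\FF$ of a block of a group $H$ is defined by a maximal Brauer pair $(D,e_D)$, as for finite groups. Each open $P\le D$ lies in a Brauer pair $(P,e_P)\le(D,e_D)$, where $e_P$ is a block of $C_H(P)$. Every morphism of $\FF$ is induced by conjugation in $H$, and $\Aut_\FF(P)$ is the group induced by the stabiliser of $e_P$ in $N_H(P)$.

\begin{proof}[Proof of Theorem \ref{C}]
We show that $\FF$ and $Q$ determine $X$. Use the notation $G_0,G_1,G$ from the proof of Proposition \ref{p:normal}. Passing from $G_0$ to $G_1$ does not change $\FF$. Indeed, by coprime action, normalisers and centralisers of pro-$p$ subgroups map onto the corresponding groups in $G_1$ with pro-$p'$ kernels, and this identifies the Brauer pairs of the block. So we compute $\FF$ in $G_1$.

Take $D$ to be a defect group of $(G,N,c)$. By Lemma \ref{l:idem}(2), $\Br_D(c)\ne0$. We may therefore choose $e_D$ with $\Br_D(c)e_D\ne0$.

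Let $P\le D$ be open and normal in $G$, with $P\cap N=1$. Then $C=C_{G_1}(P)$ contains $N$. By Lemma \ref{l:cent}, $C/N$ is a torsion-free pro-$p$ group, so it is lean. By Lemma \ref{l:idem}, the sum $f$ over the $C$-orbit of $c$ is a block of $C$. It is $D$-stable and $\Br_D(f)e_D\ne0$, so $f=e_P$. Its stabiliser in $N_{G_1}(P)$ is $CG$. Hence
\begin{equation}\label{e:aut}
\Aut_\FF(P)=G/C_G(P).
\end{equation}

Now take a second block with the same $D$, $\FF$ and $Q$, and mark its groups with tildes. Choose $P_0\le D$ open and normal in $G$ with $P_0\cap Q=1$. Then choose $P\le P_0$ open and normal in $\tilde G_1$. The group $\Aut_\FF(P_0)$ is induced by elements of $\tilde G_1$, so it preserves $P$. By \eqref{e:aut} for $P_0$, we get $P\unlhd G$. Thus \eqref{e:aut} applies to $P$ for both blocks.

Identify $P$ with its image in $S$. By Lemma \ref{l:cent}, $C_X(P)$ and $C_{\tilde X}(P)$ are normal pro-$p$ subgroups, so both equal $A=C_S(P)$, which is abelian and torsion-free. So $X$ and $\tilde X$ are both extensions with kernel $A$ and quotient $\Gamma=\Aut_\FF(P)$. The two actions of $\Gamma$ on $A$ agree on the finite-index subgroup $Z(P)$, so they agree on $A$. Both extensions restrict to $S$ over the Sylow subgroup $S/A$ of $\Gamma$. This subgroup has finite $p'$-index, so restriction of continuous cohomology $H^2(\Gamma,A)\to H^2(S/A,A)$ is injective. Therefore $X\cong\tilde X$.
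\end{proof}

\section{Proof of Theorem \ref{D}}

Put $\ell=2$ if $p$ is odd, and $\ell=3$ if $p=2$.

(1) The construction is modelled on Reid's metabelian example \cite[Proposition 1.5]{Re}. Write $D$ as a free pro-$p$ product $H\amalg\Z_p$ with $H$ free. The cyclic group $C_\ell$ acts faithfully on $H$. For $\ell=2$, invert one free generator. For $\ell=3$, use $x\mapsto y\mapsto(xy)^{-1}$ on two free generators.

Let $K_j$ be the free pro-$p$ product of copies $H_a$ of $H$, for $a\in\Z/p^j$. Let $K=\varprojlim K_j$, with maps given by reducing indices. Then $K_j\rtimes\Z/p^j=H\amalg\Z/p^j$, so $K\rtimes\Z_p=D$.

Let $E_n$ be the group of functions $f\colon\Z/p^n\to C_\ell$. For $j\ge n$, let $f$ act on the factor $H_a$ of $K_j$ as $f(a\bmod p^n)$. This defines a faithful action on $K$, compatible with translation by $\Z_p$. Put
\[
X_n=K\rtimes(E_n\rtimes\Z_p).
\]
This group has $D$ as an open Sylow subgroup. A normal pro-$p'$ subgroup lies in $E_n$ and centralises $K$, so it is trivial. By Theorem \ref{A}, $\OO\db{X_n}$ is a block with defect group $D$. It has finitely many simple modules. It has more than $p^n$ of them, because its quotient group $C_\ell\wr C_{p^n}$ has more than $p^n$ conjugacy classes inside the base group. So infinitely many Morita classes occur.

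(2) Let $M=\Z_p[x]/(1+x+\dots+x^{\ell-1})$, with a generator of $C_\ell$ acting as $x$. Put
\[
X=\prod_{\mathbb N}(M\rtimes C_\ell)=D\rtimes E,\qquad D\cong\prod_{\mathbb N}\Z_p,\quad E=\prod_{\mathbb N}C_\ell .
\]
Let $Y_n=C_\ell^{2n}$ be the quotient of $E$ given by the first $2n$ factors. Let $\alpha_n$ be a class for which $k_{\alpha_n}Y_n$ is a matrix algebra, inflated to $X$. By Theorem \ref{A}, $B_n=\OO_{\alpha_n}\db X$ is a block with defect group $D$.

Write $B_n=\OO\db Ge$ with $G/Z=X$ as in Section 2. Since $D$ is torsion-free, $E$ acts faithfully on $D$ modulo nothing finite: no nontrivial element of $E$ centralises an open subgroup $P$ of $D$. So $C_G(P)=D\times Z$ and $e_P=e$ for all such $P$. The pro-fusion system of $B_n$ is therefore that of the group $X$, for every $n$.

For every simple module $V$ of $k\otimes B_n$, the $X$-module $\End_k(V)$ is the inflation of $kY_n$. Also $C_\ell$ has zero coinvariants on $M$. Hence
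\[
\Ext^1_{k\otimes B_n}(V,V)=H^1(X,kY_n)=\Hom_E(D,kY_n)
\]
has dimension $2n(\ell-1)$, where homomorphisms are continuous. So the $B_n$ are pairwise Morita inequivalent. \qed

\end{document}
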